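# A short proof of the generalized PT- and CPT-symmetry theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mostafazadeh showed that a diagonalizable pseudo-Hermitian operator with discrete spectrum commutes with three involutions, the generalized $\mathcal C$, $\mathcal{PT}$ and $\mathcal{CPT}$. Earlier proofs first pair the nonreal eigenvalues and then construct and multiply auxiliary operators. We obtain the antilinear involution directly from the given metric. It is a known antilinear symmetry on the upper half of the spectrum, the inverse of that symmetry on the lower half, and complex conjugation on the real part. The same formula handles Jordan blocks and continuous spectrum. We also record some necessary corrections to the original statement.

## 1. Known results and what is new

An operator $H$ is *pseudo-Hermitian* if $H^\dagger=\eta H\eta^{-1}$ for some invertible Hermitian operator $\eta$, called a metric. Motivated by the $C$ operator of Bender, Brody and Jones [9], Mostafazadeh [1, Theorems 1 and 2] showed that if such an $H$ is diagonalizable with discrete spectrum, then it commutes with a linear involution $\mathcal C$ and with antilinear involutions $\mathcal{PT}$ and $\mathcal{CPT}$.

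The substance of the theorem is the antilinear involution. An antilinear symmetry is easy to find. There is an antilinear $\tau$ with $\tau H=H^\dagger\tau$, so $Y=\eta^{-1}\tau$ commutes with $H$ [3]. In general, however, $Y^2\neq1$.

The shortest earlier construction of an involution that I know is Solombrino's [4, Propositions 1 and 3]. Jordan blocks were treated by Scolarici and Solombrino [5], by Blasi, Scolarici and Solombrino [6], and in 2025 by İnce, Mermer and Mostafazadeh [7]. For matrices, the underlying criteria for similarity to a real matrix are older; see Carlson [10]. The proofs in [1, 4, 6, 7] share three steps:

1. Prove, or quote (for example from [2]), that conjugate eigenvalues have equal multiplicities, and relabel the eigenvectors in pairs.
2. Build a new metric or a swap operator from this pairing, and check how it transforms $H$.
3. Compose it with an antilinear operator, compute the product, and check that its square is $1$.

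**What is new.** We keep the given metric and repair $Y$. The three steps are replaced by the definition

$$
X=\begin{cases}
\text{conjugation of coefficients}&\text{where }\operatorname{Im}E=0,\\
Y&\text{where }\operatorname{Im}E>0,\\
Y^{-1}&\text{where }\operatorname{Im}E<0.
\end{cases}
$$

This is an involution by construction. It needs no multiplicity count, no second metric and no multiplication of series. Equality of multiplicities is needed only to write down the formulas of [1] in a prescribed basis, and it follows from the proof in one line.

The earlier proofs are also elementary, so the saving for diagonalizable operators is modest. It is larger for Jordan blocks and continuous spectrum (Section 4), where the formula avoids matching block sizes and avoids spectral multiplicity theory.

The operator $Y$ is due to Mostafazadeh [3]. The repair is related to a standard step in indefinite linear algebra, where the basis for $\bar\lambda$ is chosen dual to the basis for $\lambda$ [11, Chapter 5]. The contribution claimed here is its use to shorten the proof.

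## 2. Statement

Let $H$ be densely defined in a separable Hilbert space $\mathcal H$. The inner product is antilinear in its first argument. An *invertible* operator on $\mathcal H$ is bounded and has a bounded inverse. An equation such as $H^\dagger=\eta H\eta^{-1}$ includes equality of domains.

We call $H$ *diagonalizable with discrete spectrum* if it has an *eigensystem*

$$
H\psi_j=E_j\psi_j,\qquad H^\dagger\phi_j=\bar E_j\phi_j,\qquad \langle\phi_i,\psi_j\rangle=\delta_{ij},
$$

in which each eigenvalue occurs finitely often and the spaces of finite linear combinations

$$
D=\operatorname{span}\{\psi_j\},\qquad D'=\operatorname{span}\{\phi_j\}
$$

are dense. The completeness relation assumed in [1] implies this density.

Fix arbitrary signs $\sigma_j=\pm1$ for the real $E_j$, and put $\sigma_j=1$ for the others. In [1] the sign is $(-1)^n$ on the $n$th real eigenspace. Generalized charge conjugation is the linear map

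$$
C\psi_j=\sigma_j\psi_j .
$$

A *pairing* is an involution $j\mapsto j'$ of the indices such that $E_{j'}=\bar E_j$, with $j'=j$ when $E_j$ is real. Given a pairing, generalized parity and time reversal are the bijections $D\to D'$ defined by

$$
P\psi_j=\sigma_j\phi_{j'}\quad\text{(linear)},\qquad
T\psi_j=\sigma_j\phi_j\quad\text{(antilinear)}.
$$

The operators displayed as $\mathcal{PT}$ and $\mathcal{CPT}$ in [1] are the antilinear maps

$$
P^{-1}T:\ \psi_j\mapsto\psi_{j'},\qquad
CP^{-1}T:\ \psi_j\mapsto\sigma_j\psi_{j'}. \tag{1}
$$

Section 5 explains where the printed text of [1] differs and why it must be read this way.

**Theorem 1.** *Let $H$ be pseudo-Hermitian and diagonalizable with discrete spectrum. Fix any eigensystem and any signs as above.*

**(a)** *There is an antilinear $X:D\to D$, fixing each $\psi_j$ with real $E_j$, such that $C$, $X$ and $CX$ are involutions commuting with $H$.*

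**(b)** *Pairings exist, and for every pairing one may take $X=P^{-1}T$. On $D$, the operators $P$ and $T$ are Hermitian and satisfy $PH=H^\dagger P$ and $TH=H^\dagger T$.*

**(c)** *If all $E_j$ are real, the symmetries are exact: $X\psi_j=\psi_j$ and $CX\psi_j=C\psi_j=\sigma_j\psi_j$. Otherwise $X$ and $CX$ are broken: neither maps an eigenvector with nonreal eigenvalue to a multiple of itself.*

**(d)** *If $(\psi_j)$ is a Riesz basis, then $C$, $X$ and $CX$, with $X$ as constructed for (a) or (b), extend to bounded involutions of $\mathcal H$. These preserve $\operatorname{Dom}H$ and commute with $H$ there.*

A Riesz basis is the image of an orthonormal basis under an invertible operator. An antilinear $T$ is Hermitian if $\langle x,Ty\rangle=\langle y,Tx\rangle$.

## 3. Proof of Theorem 1

In infinite dimensions we first check that $\eta D=D'$. If $Hx=\lambda x$, then $(E_j-\lambda)\langle\phi_j,x\rangle=0$ for all $j$. Hence $x-\sum_{E_j=\lambda}\langle\phi_j,x\rangle\psi_j$ is orthogonal to $D'$ and vanishes. So each eigenspace of $H$ is spanned by the $\psi_j$ it contains, and likewise for $H^\dagger$ and the $\phi_j$. Since $\eta$ maps the eigenspaces of $H$ onto those of $H^\dagger$, we have $\eta D=D'$.

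### The main argument: part (a)

Split $D=D_0\oplus D_+\oplus D_-$ according to the sign of $\operatorname{Im}E_j$. Define antilinear maps by $K\psi_j=\psi_j$ and $\tau\psi_j=\phi_j$.

We have $\tau H=H^\dagger\tau$ and $\eta H=H^\dagger\eta$ on $D$. Thus $Y=\eta^{-1}\tau$ is an antilinear bijection of $D$ commuting with $H$. It maps $\ker(H-\lambda)$ onto $\ker(H-\bar\lambda)$, so it exchanges $D_+$ and $D_-$. Put

$$
X=\begin{pmatrix}K&0&0\\0&0&Y^{-1}\\0&Y&0\end{pmatrix}
\qquad\text{on }D_0\oplus D_+\oplus D_- . \tag{2}
$$

Then $X^2=1$. Each entry commutes with $H$; for $K$ this holds because the eigenvalues on $D_0$ are real. The diagonal involution $C$ commutes with $H$. It also commutes with $X$, since it is real on $D_0$ and is the identity on $D_\pm$. Hence $CX$ is an involution commuting with $H$. This proves (a).

### The remaining assertions

**(b)** The bijection $Y$ shows that $\lambda$ and $\bar\lambda$ have equal multiplicity, so pairings exist. Formula (2) works with any antilinear bijection $D_+\to D_-$ commuting with $H$ in place of $Y$. For the bijection $\psi_j\mapsto\psi_{j'}$ it gives $X=P^{-1}T$, by (1).

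Now $T=\tau C$ and $P=\tau CX$, so both intertwine $H$ with $H^\dagger$. They are Hermitian because the matrices $\langle\psi_i,T\psi_j\rangle=\sigma_j\delta_{ij}$ and $\langle\psi_i,P\psi_j\rangle=\sigma_j\delta_{ij'}$ are real and symmetric.

**(c)** If all $E_j$ are real, then $X=K$. If $\lambda$ is not real, then $X$ and $CX$ map $\ker(H-\lambda)$ onto $\ker(H-\bar\lambda)$, and these spaces meet only in $0$.

**(d)** The dual family $(\phi_j)$ is also a Riesz basis, so the norms on $D$ and $D'$ are equivalent to the $\ell^2$ norms of the coefficients. Therefore $K$, $C$, $\tau^{\pm1}$, permutations of the basis, and the projections onto $D_0,D_\pm$ are bounded. So is $X$. The three involutions extend by continuity.

Let $S$ be one of them and let $x\in\operatorname{Dom}H$. Since $\langle\phi_j,Hx\rangle=E_j\langle\phi_j,x\rangle$, the partial sums $x_n\in D$ of the expansion of $x$ satisfy $x_n\to x$ and $Hx_n\to Hx$. Hence $Sx_n\to Sx$ and $HSx_n=SHx_n\to SHx$. The operator $H$ is closed, being similar to $H^\dagger$. So $Sx\in\operatorname{Dom}H$ and $HSx=SHx$. ∎

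**Remark.** The operator (2) with $Y=\eta^{-1}\tau$ is itself one of the $\mathcal{PT}$ operators of [1]. Keep the eigensystem where $\operatorname{Im}E_j\ge0$, and replace the rest by

$$
\psi_{j'}=\eta^{-1}\phi_j,\qquad \phi_{j'}=\eta\psi_j\qquad(\operatorname{Im}E_j>0).
$$

This is again an eigensystem, since $\langle\eta\psi_i,\eta^{-1}\phi_j\rangle=\delta_{ij}$. In it, $X\psi_j=\psi_{j'}$ for all $j$.

## 4. Jordan blocks and continuous spectrum

This section is not needed for Theorem 1. It shows that formula (2) applies unchanged to larger classes of operators. Replacing the inverse in (2) by an adjoint gives the converse.

**Theorem 2.** *Let $H$, possibly unbounded, be similar through an invertible operator to either*

- *(J) an orthogonal direct sum of finite Jordan blocks, or*
- *(N) a normal operator.*

*Then the following are equivalent:*

1. *$H^\dagger=WHW^{-1}$ for some invertible linear $W$.*
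2. *$H$ is pseudo-Hermitian.*
3. *$YHY^{-1}=H$ for some invertible antilinear $Y$.*
4. *$XHX=H$ for some bounded antilinear involution $X$.*

Case (J) with finite algebraic multiplicities is proved in [5, 7]. Related to case (N), Siegl [12] studied antilinear symmetries of scalar-type spectral operators, and Mashreghi, Ptak and Ross [13] characterized the unitary operators that commute with a conjugation.

For case (N) only, we use two standard results:

- **Spectral theorem.** A normal operator is unitarily equivalent to multiplication by a measurable function on some $L^2(\mu)$.
- **Fuglede–Putnam theorem** [14]. If $M,N$ are normal, $W$ is bounded and $WM\subset NW$, then $W\,1_\Delta(M)=1_\Delta(N)\,W$ for every Borel set $\Delta\subset\mathbb C$.

*Proof.* The four conditions are invariant under $H\mapsto A^{-1}HA$: replace $W$ by $A^\dagger WA$ and $Y$ by $A^{-1}YA$. So assume that $H$ is a sum of Jordan blocks or a multiplication operator.

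Split $\mathcal H=\mathcal H_0\oplus\mathcal H_+\oplus\mathcal H_-$ by the sign of the imaginary part of the eigenvalue or multiplier. The corresponding orthogonal projections $\Pi_0,\Pi_\pm$ reduce $H$ and $H^\dagger$.

Let $K$ be complex conjugation of coordinates or functions. It commutes with $H$ on $\mathcal H_0$. Let $F$ reverse the order of the basis in each Jordan block in case (J), as in [7], and let $F=1$ in case (N). Reversal transposes a Jordan block. Thus $\tau=FK$ is an antilinear involution that preserves the three summands and satisfies $\tau H\tau=H^\dagger$. The substitution $W=\tau Y$ proves $1\Leftrightarrow3$.

Any such $Y$ and $W$ exchange $\mathcal H_+$ and $\mathcal H_-$. In case (J), $Y$ maps $\ker(H-\lambda)^m$ onto $\ker(H-\bar\lambda)^m$, and each summand is the closed span of the relevant kernels. In case (N), apply Fuglede–Putnam to $H$ and $H^\dagger$, with $\Delta$ an open half-plane. In both cases $W\Pi_\pm=\Pi_\mp W$.

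For $3\Rightarrow4$, use (2):

$$
X=K\Pi_0+Y\Pi_++Y^{-1}\Pi_- .
$$

This is a bounded involution, and each term preserves $\operatorname{Dom}H$ and commutes with $H$.

For $1\Rightarrow2$, taking adjoints shows that $W^\dagger$ also satisfies condition 1. Put

$$
\eta=F\Pi_0+W\Pi_++W^\dagger\Pi_- .
$$

This is Hermitian because $F\Pi_0$ is Hermitian and $(W\Pi_+)^\dagger=(\Pi_-W)^\dagger=W^\dagger\Pi_-$. Its three pieces are invertible maps $\mathcal H_0\to\mathcal H_0$ and $\mathcal H_\pm\to\mathcal H_\mp$. Each carries the corresponding part of $H$ to that of $H^\dagger$; for the first piece, use $F=\tau K$. Hence $\eta$ is invertible and $H^\dagger=\eta H\eta^{-1}$.

The implications $2\Rightarrow1$ and $4\Rightarrow3$ are immediate. ∎

## 5. Relation to the printed statement

Theorem 1 contains Theorems 1 and 2 of [1], for every eigensystem, subject to the following four points. In each case the literal alternative is false.

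**The definition of $\mathcal C$.** Section 6 of [1] prints $\mathcal C$ and $\mathcal T$ with the conjugate labels exchanged, so that $\mathcal C\psi_j=\sigma_j\psi_{j'}$. For $H=\operatorname{diag}(i,-i)$ this $\mathcal C$ anticommutes with $H$. Our $C$ is the operator forced by the displayed formulas for $\mathcal{PT}$ and $\mathcal{CPT}$ in that section, and it is the form used in [6]. Our $T$ is the operator $\tau_\sigma$ of [1, Section 2].

**The product $\mathcal{PT}$.** The operator displayed under this name in [1] is $P^{-1}T$, which equals $PT$ only when $P^2=1$. Later treatments invert one of the two factors [6, 8]. Changing the eigensystem cannot always rescue the literal product. Take

$$
H=\begin{pmatrix}1&0&2\\0&2&1\\0&0&3\end{pmatrix}.
$$

If $PT$ commuted with $H$, so would $P^2=(PT)(P^{-1}T)^{-1}$, and hence so would $|P|$. The unitary $U=P|P|^{-1}$ would then satisfy $UH=H^\dagger U$. But the eigenvectors $e_1,e_2$ of $H$ for the eigenvalues $1,2$ are orthogonal, while the corresponding eigenvectors $e_1-e_3,\ e_2-e_3$ of $H^\dagger$ are not.

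**Boundedness.** The completeness relation alone does not give bounded involutions of $\mathcal H$. Let $He_n=in\,e_n$ on an orthonormal basis indexed by the nonzero integers. This operator is pseudo-Hermitian, with $\eta e_n=e_{-n}$. Take $\psi_n=e_n$ and $\psi_{-n}=ne_{-n}$ for $n\ge1$. The completeness relation holds, but $P^{-1}Te_n=ne_{-n}$, so $P^{-1}T$ is unbounded. The Riesz hypothesis in (d) is part of the definition of "diagonalizable" in the later restatement of the theorem in [7]. Parts (a)–(c) do not need it.

**Broken symmetry.** The word "broken" in [1, Theorem 2] applies to the two antilinear symmetries, and only when a nonreal eigenvalue is present. The symmetry $C$ is always exact.
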